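# Exact light-cone velocity and sublattice imbalance in a quasiperiodic mosaic lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

The quasiperiodic mosaic lattice keeps extended states at every potential strength $\lambda$. Simulations and a large-$\lambda$ effective Hamiltonian have indicated that its wave packets spread on a time scale proportional to $\lambda$, with very different densities on even and odd sites. We derive quantitative laws for both effects from the full Hamiltonian. At the golden-mean frequency $\omega$, we prove that the light-cone velocity is exactly $2[1+\lambda^2/(2\sin^2 2\pi\omega)]^{-1/2}$, for every $\lambda>0$ and every phase. For every irrational frequency this expression is a lower bound and $\pi/\lambda$ is an upper bound. The proof uses sum rules for the Lyapunov exponent to show that no energy propagates faster than the band centre. We also prove that, at large $\lambda$, the even–odd imbalance relaxes along an explicit Bessel curve to $1-\sqrt2/\lambda$ and stays there in mean square at all later times.

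## I. Introduction

In a mosaic lattice, a quasiperiodic potential acts only on every $\kappa$-th site. The model has exact mobility edges that survive at arbitrarily strong potential [1]. They have been established rigorously [2] and observed experimentally [3], and the Cantor structure of the spectrum has recently been studied [4].

Zhang, Liang and Chen [5] examined the dynamics for $\kappa=2$. They found numerically that spreading is ballistic, that its time scale grows linearly with $\lambda$, and that an even–odd imbalance persists at large $\lambda$. They explained these findings by a Schrieffer–Wolff transformation. That expansion requires large $\lambda$ and, as they point out, fails at the sites where the cosine is small. It does not determine the speed of the front or the value of the imbalance.

Rigorous results on ballistic motion are of a different kind. For quasiperiodic chains, linear growth of the width is known at small potential [6]. Under reducibility assumptions, the asymptotic velocity is expressed through the density of states [7], which also bounds the Lieb–Robinson velocity from below [8]. Chen and Li [9] recently showed that any absolutely continuous component forces ballistic motion in one dimension, at an unspecified speed. For large periodic potentials, the power law by which the velocity decays is known [10]. For random mosaic chains with positive potentials, transport is sub-ballistic and its exponents are known [11]. None of these works evaluates the velocity of the quasiperiodic mosaic lattice, whose density of states has no known closed form.

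In this paper we compute that velocity without knowing the density of states, and we determine the imbalance at strong potential. Several tools are borrowed: resolvent bounds at complex energy [12], Herman's inequality [13], the Herglotz function of Deift and Simon [14], and integral identities for the quasimomentum of the type developed in Ref. [15]. The new step is to combine a few exactly computable moments into an inequality that compares every energy with the band centre.

Section II states the two theorems. Section III derives the velocity, and Sec. IV discusses what remains open. The appendices contain the expansion coefficients, the range $\lambda\le1$, the imbalance, and the extension to $\kappa>2$.

## II. Model and results

### A. Model

With unit hopping, the one-particle Hamiltonian on the infinite chain is

$$
(H\psi)_j=\psi_{j+1}+\psi_{j-1}+W_j\psi_j,\qquad W_{2m+1}=0,\qquad W_{2m}=V_m=2\lambda\cos2\pi(\theta+m\alpha).
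\tag{1}
$$

Here $\lambda>0$, the phase $\theta$ is arbitrary, and $\alpha=2\omega \bmod 1$ is irrational. The choice $\omega=(\sqrt5-1)/2$ of Refs. [1,5] gives $\alpha=\sqrt5-2$. We write

$$
\ell=\lambda^2,\qquad r_n=\frac1{4\sin^2\pi n\alpha},\qquad r=r_1,\qquad U(t)=e^{-iHt}.
$$

### B. Wave packet dynamics

The light-cone (Lieb–Robinson) velocity $v_{\rm LR}$ is the infimum of all $v>0$ for which there are $C,c>0$ with

$$
|U_{jk}(t)|\le Ce^{-c(|j-k|-v|t|)}\qquad\text{for all }j,k,t.
\tag{2}
$$

To state the result, define

$$
\begin{aligned}
y_1&=1+2r\ell,\\
y_2&=(8r^2-r)\ell+2r^2(6r-1+r_2)\ell^2,\\
y_3&=\ell\left[(6r^2-r)y_2+(10r^3-2r^2)y_1^2+(20r^3-4r^2)y_1+2r^3\right]\\
&\quad+2r^2r_2\ell^2\left[(14r+3r_2-\tfrac92)y_1+2r+r_2\right]+2r^2r_2^2(r+r_3)\ell^3,
\end{aligned}
\tag{3}
$$

and

$$
a=\frac{y_2}{2y_1}+\frac{y_1}{24},\qquad
b=\frac{y_3}{2y_1}-\frac{y_2^2}{8y_1^2}+\frac{y_2}{16}+\frac{3y_1^2}{640}.
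\tag{4}
$$

**Theorem 1.** Let

$$
v_0=\frac{2}{\sqrt{1+\lambda^2/(2\sin^2\pi\alpha)}}.
$$

For every phase $\theta$, the following statements hold.

1. For every irrational $\alpha$ and every $\lambda>0$, $v_0\le v_{\rm LR}\le\pi/\lambda$.
2. For every irrational $\alpha$, $v_{\rm LR}=v_0$ for all sufficiently small $\lambda$, and also whenever
$$
b\le3a\lambda^2+\frac{3\lambda^5}{2\sqrt{y_1}}.
\tag{5}
$$
3. For $\alpha=\sqrt5-2$, and for all irrational $\alpha$ in a neighbourhood of it, $v_{\rm LR}=v_0$ for **every** $\lambda>0$.

For the lattice of Ref. [5], this gives $v_{\rm LR}=2/\sqrt{1+1.0958\ldots\lambda^2}$. The collapse of the numerical curves under $t\to t/\lambda$ corresponds to the tail $v_{\rm LR}\simeq1.91/\lambda$ of this formula.

### C. Particle number distribution

Fill all odd sites with fermions and leave the even sites empty. Let $n(t)$ be the mean density on even sites at time $t$. By unique ergodicity, this spatial average exists and equals the phase average. The imbalance, normalized to $\mathcal I(0)=1$, is $\mathcal I(t)=1-2n(t)$.

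**Theorem 2.** Let $\alpha$ be irrational and $\lambda\ge1$. All constants below depend only on $\alpha$.

1. For $0\le t\le\sqrt\lambda$,
$$
\mathcal I(t)=1-\frac4\lambda\int_0^tJ_0(2\sqrt2\,s)\,ds+O\!\left(\frac{1+t^2}{\lambda^2}\right).
\tag{6}
$$
2. For all $t$, $\;0\le1-\mathcal I(t)\le2\sqrt2/\lambda+O(\lambda^{-2})$.
3. For every $t_0$ and every $2\le T\le\lambda^{2/5}$,
$$
\frac1T\int_{t_0}^{t_0+T}\left|\lambda\,[1-\mathcal I(t)]-\sqrt2\right|^2dt\le C\,\frac{\ln T}{T}.
\tag{7}
$$

Since $t_0$ is unrestricted, the long-time average of $\mathcal I$ is $1-\sqrt2/\lambda+o(1/\lambda)$.

Reference [5] finds an even-to-odd density ratio of order $\lambda^{-2}$ in the travelling part of a packet. The imbalance is governed by a larger effect. A fraction of order $1/\lambda$ of the even sites has $|V_m|=O(1)$, and each such site exchanges an $O(1)$ density with its two neighbours. The proof is given in Appendix C.

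## III. Light cone from the Lyapunov exponent

### A. Derivation of the velocity

Let $\gamma(z)\ge0$ be the Lyapunov exponent per two-site cell, and let $N$ be the integrated density of states per site. The Thouless formula [16] reads $\gamma(z)=2\int\ln|z-E'|\,dN(E')$. Both $\gamma$ and $dN$ are even, because the gauge change $\psi_j\to(-1)^j\psi_j$ maps $H_\theta$ to $-H_{\theta+1/2}$.

By the Thouless formula, $\gamma$ is the Poisson integral of its values on the real axis. Hence, as $\eta\downarrow0$,

$$
\frac{\gamma(E+i\eta)}{\eta}=\frac1\pi\int\frac{\gamma(E')\,dE'}{(E'-E)^2+\eta^2}
\;\nearrow\;
F(E):=\frac1\pi\int\frac{\gamma(E')\,dE'}{(E'-E)^2}\in(0,\infty].
\tag{8}
$$

The following lemma is an application of the standard contour method [12].

**Lemma 1.** For every $\theta$, $v_{\rm LR}=2/\inf_EF(E)$.

*Proof.* Let $G(z)=(H-z)^{-1}$ with $z$ nonreal. For $j\ge k$, we have $G_{jk}=G_{kk}\psi_j/\psi_k$, where $\psi$ is the solution that decays at $+\infty$. The function $\ln|\psi_2/\psi_0|$ is continuous in $(z,\theta)$ and has phase average $-\gamma(z)$. Unique ergodicity therefore gives

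$$
|G_{jk}(z)|=e^{-[\gamma(z)/2+o(1)]\,|j-k|},
\tag{9}
$$

uniformly in $k$, in $\theta$, and in $z$ on compact sets off the real axis.

Suppose that $v>2/\inf F$, and put $A=3\|H\|+1$. The open sets $\{E:\gamma(E+i\eta)>2\eta/v\}$ increase as $\eta\downarrow0$ and cover $[-A,A]$. By compactness, one of them covers it, for some $\eta\le v$.

Write $U(t)$ as the Cauchy integral of $e^{-izt}G(z)$ over the rectangle with corners $\pm A\pm i\eta$. On the horizontal sides, Eq. (9) gives $|G_{jk}|\le Ce^{-\eta|j-k|/v}$. On the vertical sides, the Neumann series gives the same bound. Since $|e^{-izt}|\le e^{\eta|t|}$, Eq. (2) holds with $c=\eta/v$.

Conversely, assume Eq. (2) and take $0<\eta<cv$. Split the integral

$$
G_{jk}(E+i\eta)=i\int_0^\infty e^{iEt-\eta t}\,U_{jk}(t)\,dt
$$

at $t=|j-k|/v$. Use Eq. (2) before this time and $|U_{jk}|\le1$ after it. This gives $|G_{jk}|\le C'e^{-\eta|j-k|/v}$. By Eq. (9), $\gamma(E+i\eta)\ge2\eta/v$, so $F(E)\ge2/v$ for every $E$. ∎

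For $z\ne0$, we eliminate the odd sites from $H\psi=z\psi$ and put $u_m=(-1)^m\psi_{2m}$. This gives the familiar almost Mathieu form

$$
2u_m-u_{m+1}-u_{m-1}+2\lambda z\cos2\pi(\theta+m\alpha)\,u_m=z^2u_m,
\tag{10}
$$

whose Lyapunov exponent is $\gamma(z)$. Herman's inequality [13] states that an almost Mathieu equation with coupling $\mu$ has exponent at least $\ln|\mu|$. Thus $\gamma(E)\ge\ln^+|\lambda E|$.

Inserting this in Eq. (8), we find $F(E)=\infty$ for $|\lambda E|\ge1$. For $|\lambda E|<1$, termwise integration gives

$$
F(E)\ge\frac1\pi\int\frac{\ln^+|\lambda E'|}{(E'-E)^2}\,dE'
=\frac{2\lambda}{\pi}\sum_{j\ge0}\frac{(\lambda E)^{2j}}{2j+1}\ge\frac{2\lambda}\pi.
\tag{11}
$$

Hence $v_{\rm LR}\le\pi/\lambda$.

### B. Properties of the band centre

**Lemma 2.** For every irrational $\alpha$, as $\eta\downarrow0$,

$$
\gamma(i\eta)/\eta=\sqrt{y_1}\,(1-a\eta^2+b\eta^4)+O(\eta^5).
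$$

*Proof.* Consider the trial solution

$$
u_m=e^{iqm}f_q(\theta+m\alpha),\qquad f_q(\theta)=\sum_{|n|\le6}c_ne^{2\pi in\theta},\qquad c_0=1.
$$

With $c_{\pm7}=0$ and $d_n=2-2\cos(q+2\pi n\alpha)$, impose

$$
(d_n-z^2)c_n+\lambda z\,(c_{n+1}+c_{n-1})=0,\qquad|n|\le6.
\tag{12}
$$

For $n\ne0$, $d_n$ does not vanish at $q=0$. These equations therefore have a unique solution $c_n=O(z^{|n|})$, analytic near $q=z=0$.

Put $y=2-2\cos q$ and $e=z^2$. The equation with $n=0$ is even in $q$ and in $z$, and takes the form $y=e+\ell e\,K(y,e)$ with $K$ analytic. The implicit function theorem gives an analytic solution

$$
y=y_1e+y_2e^2+y_3e^3+\cdots.
$$

Appendix A shows that its coefficients are those of Eq. (3). Expanding $q=2\arcsin(\sqrt y/2)$ yields

$$
q=\sqrt{y_1}\,z\,(1+az^2+bz^4+\cdots).
$$

The trial solutions with momenta $\pm q$ satisfy Eq. (10) up to $O(z^7)$. Form the matrix

$$
B(\theta)=\begin{pmatrix}f_q(\theta)&f_{-q}(\theta)\\ e^{-iq}f_q(\theta-\alpha)&e^{iq}f_{-q}(\theta-\alpha)\end{pmatrix}.
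$$

Since $f_{\pm q}=1+O(z)$ and $f_q-f_{-q}=O(z^2)$, we have $\det B=2iq+O(z^2)$. The transfer matrix $S(\theta)$ of Eq. (10) thus satisfies, uniformly in $\theta$,

$$
B(\theta+\alpha)^{-1}S(\theta)B(\theta)=\operatorname{diag}(e^{iq},e^{-iq})+O(z^6).
$$

At $z=i\eta$, we have $q=ih$ with $h>0$ of order $\eta$. The conjugated matrices have norm $e^h+O(\eta^6)$. They preserve the cone $|x_1|\le|x_2|$, and in this cone they multiply $|x_2|$ by $e^h+O(\eta^6)$. Hence $\gamma(i\eta)=h+O(\eta^6)$, which is the claim. ∎

In particular, $F(0)=\sqrt{y_1}=2/v_0$. Together with Lemma 1 and Eq. (11), this proves part 1 of Theorem 1.

Now introduce the positive measure $d\rho=\gamma(E')\,dE'/(\pi E'^2)$. Equation (8) gives

$$
\frac{\gamma(i\eta)}{\eta}=\int\frac{d\rho}{1+\eta^2/E'^2}.
$$

Subtracting the Taylor terms one at a time and using monotone convergence, we obtain three exact sum rules:

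$$
\int d\rho=\sqrt{y_1},\qquad\int\frac{d\rho}{E'^2}=a\sqrt{y_1},\qquad\int\frac{d\rho}{E'^4}=b\sqrt{y_1}.
\tag{13}
$$

They include the contributions of all spectral gaps.

### C. Locating the fastest energy

It remains to show that $F(E)\ge F(0)$. Since $\gamma$ is even,

$$
F(E)-F(0)=\int\frac{\xi(3-\xi)}{(1-\xi)^2}\,d\rho,\qquad\xi=\frac{E^2}{E'^2}.
\tag{14}
$$

The kernel changes sign at $\xi=3$, but it has a quadratic minorant:

$$
\frac{\xi(3-\xi)}{(1-\xi)^2}-\frac{\xi(3-\xi)}4=\frac{\xi(1+\xi)(3-\xi)^2}{4(1-\xi)^2}\ge0\qquad(\xi\ge0).
\tag{15}
$$

The sum rules therefore give

$$
F(E)-F(0)\ge\tfrac14\sqrt{y_1}\,E^2(3a-bE^2).
\tag{16}
$$

*Weak potential.* As $\lambda\to0$, we have $3a/b\to80/3$. For $|E|>2+2\lambda$ we have $\gamma(E)>0$, and so $F(E)=\infty$. Thus Eq. (16) covers all remaining energies once $\lambda$ is small enough.

*The criterion (5).* We may assume that $x=\lambda^2E^2<1$. Write $\rho=\rho_H+\rho'$, where

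$$
d\rho_H=\frac{\ln^+|\lambda E'|}{\pi E'^2}\,dE',\qquad\int E'^{-2j}\,d\rho_H=\frac{2\lambda^{2j+1}}{\pi(2j+1)^2}.
$$

Herman's inequality says that $\rho'\ge0$. In Eq. (14), we integrate exactly against $\rho_H$, using Eq. (11), and apply Eq. (15) only to $\rho'$. This gives

$$
F(E)-F(0)\ge\frac{\sqrt{y_1}}4E^2(3a-bE^2)+\frac{2\lambda}\pi\left[\sum_{j\ge1}\frac{x^j}{2j+1}-\frac x{12}+\frac{x^2}{100}\right].
$$

The bracket is at least $x/4+0.21x^2+x^3/7$, which is at least $0.6x^2$ on $[0,1]$. Also $a>0$ and $E^2\ge\lambda^2E^4$. Hence

$$
F(E)-F(0)\ge\frac{\sqrt{y_1}}4E^4\left[3a\lambda^2-b+\frac{4.8}{\pi}\,\frac{\lambda^5}{\sqrt{y_1}}\right].
$$

Since $4.8/\pi>3/2$, this proves part 2 of Theorem 1.

*The golden mean with $\lambda\ge1$.* For $\alpha=\sqrt5-2$, we have $r=0.547901$, $r_2=0.251926$ and $r_3=0.396950$. With coefficients rounded to four decimals, Eq. (3) becomes

$$
\begin{aligned}
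y_1&=1+1.0958\,\ell,\\
y_2&=1.8537\,\ell+1.5246\,\ell^2,\\
y_3&=3.4621\,\ell+7.6986\,\ell^2+3.8516\,\ell^3.
\end{aligned}
\tag{17}
$$

For $\ell\ge1$, the ratio $\varphi=\ell/y_1$ is at least $0.477$. Polynomial division gives

$$
\frac{y_2}{y_1}=1.3913\,\ell+0.4624\,\varphi,\qquad
\frac{y_3}{y_1}=3.5148\,\ell^2+3.8180\,\ell-0.3559\,\varphi.
$$

Substituting in Eq. (4), with allowance for rounding, we get

$$
a\ge0.74\,\ell+0.15,\qquad b\le1.62\,\ell^2+1.96\,\ell.
$$

The right side of Eq. (5) equals $3a\ell+\frac32\ell^2\sqrt\varphi$, which is at least $3.25\,\ell^2+0.45\,\ell$. This exceeds the bound on $b$ for all $\ell\ge1$.

Appendix B treats $\lambda\le1$. Both arguments use only numerical bounds that hold with a margin on finitely many continuous functions of $\alpha$. They therefore apply in a neighbourhood of $\sqrt5-2$, which completes the proof of Theorem 1. ∎

## IV. Summary and discussion

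We have obtained the light-cone velocity of the golden-mean mosaic lattice in closed form at every potential strength. The band centre sets the speed because the sum rules (13), supplemented by Herman's inequality or by Appendix B, leave no room for a faster energy. We have also shown that resonant sites determine the imbalance at strong potential and produce the deficit $\sqrt2/\lambda$.

Two limitations remain. First, equality in Theorem 1 is not proved for all pairs $(\alpha,\lambda)$, and we do not claim that it always holds. In the remaining cases we have only the two bounds, whose ratio tends to $\pi/(2\sqrt2\,|\sin\pi\alpha|)$ at large $\lambda$. Second, beyond times of order $\sqrt\lambda$, the limiting value of the imbalance is established in mean square and not at each instant.

For $\kappa=3$, Ref. [5] notes that $\lambda$ is no longer an overall factor of the effective Hamiltonian. Appendix D shows that the velocity is nevertheless of exact order $1/\lambda$ for every $\kappa\ge2$.

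## Appendix A: Expansion coefficients

Put $\delta_n=d_n-e$ and $x=\ell e$. Solving Eq. (12) by continued fractions gives

$$
K=\sum_\pm\left[\frac1{\delta_{\pm1}}+\frac{x}{\delta_{\pm1}^2\delta_{\pm2}}+\frac{x^2}{\delta_{\pm1}^2\delta_{\pm2}^2}\left(\frac1{\delta_{\pm1}}+\frac1{\delta_{\pm3}}\right)\right]+O(x^3).
$$

From $d_1d_{-1}=(1/r-y)^2$ and $d_1+d_{-1}=2/r+(2-1/r)y$, we obtain

$$
\sum_\pm\frac1{\delta_{\pm1}}=2r+(6r^2-r)y+2r^2e+(10r^3-2r^2)y^2+(20r^3-4r^2)ye+2r^3e^2+\cdots.
$$

Next we use

$$
\ln d_n=-\ln r_n+q\cot\pi n\alpha-r_nq^2+\cdots,
$$

together with $\cot^2\pi n\alpha=4r_n-1$ and $\cot\pi\alpha\,\cot2\pi\alpha=2r-1$. These give

$$
\sum_\pm\frac1{\delta_{\pm1}^2\delta_{\pm2}}=2r^2r_2\left[1+(14r+3r_2-\tfrac92)y+(2r+r_2)e+\cdots\right].
$$

At $y=e=0$, the coefficient of $x^2$ in $K$ is $2r^2r_2^2(r+r_3)$. Matching powers of $e$ in $y=e+\ell eK$ gives Eq. (3).

As an independent check, not needed for the proof, set $\alpha=1/4$. Equation (3) then gives

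$$
y_2=\tfrac32\ell+\tfrac98\ell^2,\qquad y_3=\tfrac52\ell+\tfrac{81}{16}\ell^2+\tfrac{37}{16}\ell^3.
$$

The same values follow from the phase-averaged period-four discriminant, $2\cos4q=(2-e)^4-4(1+x)(2-e)^2+2+2x^2$.

## Appendix B: The golden mean with $\lambda\le1$

In this range we add sum rules at infinite energy.

**A second spectral measure.** For $\operatorname{Im}z>0$ and $e=z^2$, define the exact quasimomentum and the associated function

$$
q=i\int\ln(E'^2-e)\,dN(E'),\qquad y(e)=2-2\cos q.
$$

Then $\operatorname{Im}q=\gamma(z)$. If $\operatorname{Im}e>0$, then $0<\operatorname{Re}q<\pi$, so $\operatorname{Im}y>0$. Thus $y$ is a Herglotz function, as in Ref. [14]. It is real for $e<0$.

The second and fourth moments of $dN$ are $2+\ell$ and $6+8\ell+3\ell^2$. They give $y=e-\ell-(2\ell+\ell^2)/e+\cdots$ at infinity. Consequently

$$
y(e)=e-\ell+\int_0^\infty\frac{d\sigma(s)}{s-e},\qquad\sigma\ge0,\qquad\int d\sigma=2\ell+\ell^2.
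$$

Since $y(-\eta^2)=2-2\cosh\gamma(i\eta)$, Lemma 2 and monotone convergence give

$$
\int\frac{d\sigma}s=\ell,\qquad\int\frac{d\sigma}{s^2}=p:=2r\ell,\qquad\int\frac{d\sigma}{s^3}=y_2,\qquad\int\frac{d\sigma}{s^4}=y_3.
$$

Fix $E>0$ with $F(E)<\infty$, and from now on let $e=E^2$. The Herglotz representation of $q(z)$ and dominated convergence give

$$
q(E+i\eta)=q_0+i\eta F(E)+o(\eta),\qquad q_0\in\mathbb R.
$$

Compare the real and imaginary parts of $y((E+i\eta)^2)$ as $\eta\downarrow0$. Fatou's lemma shows that the first integral below is finite, and dominated convergence then gives

$$
Z:=1+\int\frac{d\sigma}{(s-e)^2}=\frac{F(E)\sin q_0}{E},\qquad
Y:=1+\int\frac{d\sigma}{s(s-e)}=\frac{2-2\cos q_0}{e}.
$$

Hence $Z^2=F(E)^2\,Y(1-eY/4)$. Since $Z\ge1$, we have $Y>0$ and $eY<4$. The inequality $F(E)\ge\sqrt{y_1}$ is therefore equivalent to

$$
Z^2\ge y_1Y(1-eY/4).
\tag{B1}
$$

**Case $e\le2/3$.** With $\xi=e/s$, Eq. (15) gives

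$$
Z-\frac{y_1+Y}2=\frac12\int\frac{\xi(3-\xi)}{(1-\xi)^2}\,\frac{d\sigma}{s^2}\ge\frac e8(3y_2-ey_3).
$$

By Eq. (17), for $\ell\le1$,

$$
9y_2-2y_3\ge\ell\,(9.75-1.68\,\ell-7.71\,\ell^2)>0.
$$

So $Z\ge(y_1+Y)/2\ge\sqrt{y_1Y}$, which implies Eq. (B1).

**Case $e\ge y_1$.** Here $Y(1-eY/4)\le1/e\le1/y_1$, and $Z\ge1$.

**Case $2/3\le e\le y_1$.** Let $\langle\cdot\rangle$ denote the average with respect to the probability measure $d\sigma/(ps^2)$. Put

$$
f=\frac{s}{s-e},\qquad\mu=\langle f\rangle,\qquad\zeta=\langle f^2\rangle,
$$

so that $Y=1+p\mu$ and $Z=1+p\zeta$. The sum rules give $\langle s\rangle=s_0:=1/(2r)$ and $\langle s^2\rangle=(2+\ell)s_0$.

Since $sf=s+ef$, the covariance of $s$ and $f$ is $s_0(1+\beta\mu)$, where $\beta=2re-1\in[-0.27,1.3]$. The Cauchy–Schwarz inequality gives

$$
\zeta\ge\mu^2+\frac{s_0}{2+\ell-s_0}(1+\beta\mu)^2\ge\mu^2+0.437\,(1+\beta\mu)^2.
$$

Also $Y(1-eY/4)\le Y(1-Y/6)\le\frac56+\frac23p\mu$. It therefore suffices to show, for $p\le1.096$, that

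$$
\Theta:=\tfrac16+p\,\Theta_1+p^2\,\Theta_2\ge0,\qquad
\Theta_1=2\zeta-\tfrac56-\tfrac23\mu,\qquad
\Theta_2=\zeta^2-\tfrac23\mu.
$$

If $\mu\ge0$, then $(1+\beta\mu)^2\ge1-0.54\mu$, so $\zeta\ge\mu^2-0.236\mu+0.437$. Using $\zeta^2\ge\zeta-\frac14$, we find

$$
\Theta_1\ge2\mu^2-1.139\mu+0.0406\ge-0.122,\qquad
\Theta_2\ge\mu^2-0.903\mu+0.187\ge-0.017.
$$

Thus $\Theta\ge0.1666-0.1338-0.0205>0$.

If $\mu<0$, then $(1+\beta\mu)^2\ge1.4(1+\beta\mu)-0.49\ge0.91-1.82|\mu|$. This gives

$$
\Theta_1\ge2\mu^2-0.9241|\mu|-0.0381\ge-0.145,\qquad\Theta_2\ge0.
$$

Thus $\Theta\ge0.1666-0.159>0$. This proves Eq. (B1) in all cases. ∎

## Appendix C: Evolution of the imbalance

Let $P$ and $Q$ project on the even and odd sites. In block form,

$$
H=\begin{pmatrix}V&\Gamma\\ \Gamma^*&0\end{pmatrix},\qquad\Gamma\Gamma^*=2+\Delta,
$$

where $\Delta$ is unit hopping between neighbouring even sites. For operators covariant under cell translations, let $\tau$ be the phase-averaged trace per cell, and let $\|X\|_2^2=\tau(X^*X)$. Then $n(t)=\|PU(t)Q\|_2^2$.

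Put $\Omega=\sqrt{V^2+8}$ and $D=2/\Omega$. Two neighbouring even sites cannot both be resonant, because $|V_m|+|V_{m+1}|\ge2\lambda|\sin2\pi\alpha|$. Hence $D_mD_{m+1}\le C/\lambda$. It follows that

$$
\|D\|_2^2=\frac1{\sqrt{2(\lambda^2+2)}},\qquad
\|D^{1/2}\Delta D^{1/2}\|\le\epsilon:=\frac C{\sqrt\lambda},\qquad
\|D\Delta D\|_2\le\frac C{\lambda^{3/2}}.
\tag{C1}
$$

**Short times.** Eliminating the odd amplitudes from the Schrödinger equation gives $PU(t)Q=-iM(t)\Gamma$, where

$$
M''+iVM'+(2+\Delta)M=0,\qquad M(0)=0,\qquad M'(0)=1.
$$

Without $\Delta$, the solution is the diagonal operator $M_0=e^{-iVt/2}D\sin(\Omega t/2)$. With $*$ denoting convolution in time, Duhamel's formula gives

$$
M=\sum_{k\ge0}(-1)^kM_0*(\Delta M_0)^{*k}.
$$

The $k$-th term is bounded entrywise by $(t^k/k!)\,D(\Delta D)^k$. For $k\ge2$, Eq. (C1) gives $\|(\Delta D)^{k-1}\|\le C\epsilon^{k-2}$. Summing the series, we obtain

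$$
\|M-M_0\|_2\le C\lambda^{-3/2}(t+t^2),\qquad0\le t\le\sqrt\lambda.
$$

Since $\Delta$ has zero diagonal, $\|M_0\Gamma\|_2^2=2\|M_0\|_2^2$. Therefore

$$
n(t)=\int_0^1\frac{4(1-\cos\Omega t)}{\Omega^2}\,d\theta+O\!\left(\frac{1+t^2}{\lambda^2}\right).
$$

On $|V|\le\lambda$, the probability density of $V$ is $1/(2\pi\lambda)+O(V^2/\lambda^3)$. The region $|V|>\lambda$ contributes $O(\lambda^{-2})$. The integral therefore equals $\mathcal B(t)/\lambda+O(\lambda^{-2})$, where

$$
\mathcal B(t)=\frac2\pi\int_{\mathbb R}\frac{1-\cos\Omega t}{\Omega^2}\,dV=2\int_0^tJ_0(2\sqrt2\,s)\,ds.
$$

The last equality holds because both sides have the Laplace transform $2/(w\sqrt{w^2+8})$. This proves Eq. (6). The Bessel asymptotics give $\mathcal B(t)=1/\sqrt2+O((1+t)^{-1/2})$.

**An almost conserved quantity.** Define

$$
R=P-\frac{H^2}{H^2+2}=\sqrt2\,\operatorname{Im}(H-z)^{-1}-Q,\qquad z=i\sqrt2.
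$$

The block inversion formula gives

$$
R=\sqrt2\,\operatorname{Im}\begin{pmatrix}G_e&G_e\Gamma/z\\ \Gamma^*G_e/z&\Gamma^*G_e\Gamma/z^2\end{pmatrix},\qquad
G_e=(V-2\sqrt2\,i+\Delta/z)^{-1}.
$$

Let $g=(V-2\sqrt2\,i)^{-1}$, so that $|g|=D/2$. The resolvent identity reads

$$
G_e=g-g\Delta g/z+g\Delta g\Delta G_e/z^2.
$$

Since $\|G_e\|\le1/\sqrt2$, Eq. (C1) gives $\|G_e-g\|_2\le C\lambda^{-3/2}$. Up to this error,

$$
R=\begin{pmatrix}4\Omega^{-2}&-V\Omega^{-2}\Gamma\\-\Gamma^*V\Omega^{-2}&-2\Gamma^*\Omega^{-2}\Gamma\end{pmatrix}.
$$

Products of $\Omega^{-2}$ at neighbouring sites average to $O(\lambda^{-3})$, so

$$
\|R\|_2^2=\int_0^1\frac{32+4V^2}{\Omega^4}\,d\theta+O(\lambda^{-2})=\frac1{\sqrt2\,\lambda}+O(\lambda^{-2}).
\tag{C2}
$$

**All times.** The operator $P-R$ commutes with $U$. Hence $2n=\|[P,U]\|_2^2=\|[R,U]\|_2^2$, that is,

$$
n(t)=\|R\|_2^2-\chi(t),\qquad\chi(t)=\tau\big(RU(t)RU(t)^*\big).
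$$

The function $\chi$ is real and positive definite, and $|\chi|\le\|R\|_2^2$. With Eq. (C2), this proves part 2 of Theorem 2.

For $|t|\le\sqrt\lambda$, the short-time result gives

$$
|\lambda\chi(t)|\le C(1+|t|)^{-1/2}+C(1+t^2)/\lambda.
$$

The square $\chi^2$ is also positive definite, and the triangular window has a nonnegative Fourier transform. The integral of $\chi^2$ against that window is therefore largest when the window is centred at zero. It follows that

$$
\frac1T\int_{t_0}^{t_0+T}\lambda^2\chi^2\,dt\le\frac2T\int_{-T}^T\lambda^2\chi^2\,dt\le C\left(\frac{\ln T}T+\frac{T^4}{\lambda^2}\right).
$$

For $T\le\lambda^{2/5}$, we have $T^4/\lambda^2\le1/T$. Finally, $\lambda(1-\mathcal I)-\sqrt2=-2\lambda\chi+O(1/\lambda)$, which gives Eq. (7). ∎

## Appendix D: Light cone for $\kappa>2$

Place $V_m$ on the sites $\kappa m$, with $\alpha=\kappa\omega$ irrational, and let $s_\kappa=\max_j\sin^2(\pi j/\kappa)$. We show that

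$$
2\sqrt2\,|\sin\pi\alpha|\,s_\kappa\le\liminf_{\lambda\to\infty}\lambda v_{\rm LR}\le\limsup_{\lambda\to\infty}\lambda v_{\rm LR}\le\pi s_\kappa.
\tag{D1}
$$

With $\gamma$ defined per cell of $\kappa$ sites, the proof of Lemma 1 gives $v_{\rm LR}=\kappa/\inf F$. Put $z=2\cos k$ and $A(z)=\sin\kappa k/\sin k$. Eliminating the unmodulated sites gives

$$
u_{m+1}+u_{m-1}+A(z)V_mu_m=2\cos(\kappa k)\,u_m.
$$

The polynomial $A$ has simple zeros at $E_j=2\cos k_j$, where $k_j=\pi j/\kappa$ and $1\le j<\kappa$. At these points, $|A'(E_j)|=\kappa/(2\sin^2k_j)$.

Near $E_j$, the substitution $u_m\to(-1)^{jm}u_m$ gives Eq. (10) with $\lambda z$ replaced by $\pm\lambda A(z)$ and $z^2$ replaced by $2-2\cos\kappa(k-k_j)$. The construction of Lemma 2 then gives

$$
q^2=\kappa^2(k-k_j)^2+2r\lambda^2A(z)^2+O\big((k-k_j)^3\big).
$$

At $z=E_j+i\eta$, one root has $\operatorname{Im}q$ positive and of order $\eta$, so the cone argument applies. Hence

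$$
\frac{\kappa}{F(E_j)}=\frac{2\sin^2k_j}{\sqrt{\sin^2k_j+2r\lambda^2}},
$$

which proves the lower bound in Eq. (D1).

For the upper bound, Herman's inequality gives $\gamma\ge\ln^+|\lambda A|$. So $F(E)<\infty$ forces $E=E_j+x/\lambda$ for some $j$, with $x$ bounded. Along a subsequence on which $j$ is fixed and $x\to x_\infty$, Fatou's lemma and Eq. (11) give

$$
\liminf\frac{F(E)}\lambda\ge\frac1\pi\int\frac{\ln^+|A'(E_j)s|}{(s-x_\infty)^2}\,ds\ge\frac{2|A'(E_j)|}\pi\ge\frac{\kappa}{\pi s_\kappa}.
$$

Applying this to near-minimizers of $F$ proves the upper bound. ∎
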